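\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\de}{\mathrm{d}}
\newcommand{\rc}{r_{\mathcal{C}}}
\newcommand{\prem}{\psi_{\mathrm{rem}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A regular equation at infinity for linear waves on Schwarzschild-de Sitter: a short proof of forward asymptotics and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bernhardt's two main theorems on linear waves in the expanding region of Schwarzschild-de Sitter spacetimes: the expansion $\psi\sim\psi_0+\psi_2r^{-2}+\psi_3r^{-3}$ of forward solutions, and the construction of a unique solution from the scattering data $\psi_0,\psi_3$. One weighted radial derivative of $\psi$ satisfies a closed wave equation in the time $1/r$. This equation is regular at the future boundary, and its Cauchy data there are multiples of $\psi_2$ and $\psi_3$. Both theorems, including the pointwise decay rates, then follow from one Gr\"onwall estimate and Taylor's formula. The argument also gives the exact Sobolev regularity of the scattering data.
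\end{abstract}

\section{Introduction}

This paper concerns the behaviour at infinity of solutions to
\begin{equation}\label{eq:wave}
\square_g\psi=0
\end{equation}
on the \emph{expanding region} $\mc{R}^+=(\rc,\infty)_r\times\RR_t\times\sph^2$ of a Schwarzschild-de Sitter spacetime. The metric is
\[
g=-\phi^2\,\de r^2+\phi^{-2}\,\de t^2+r^2\gamma_{\sph^2},\qquad \phi^{-2}=\frac{\Lambda}{3}r^2-1+\frac{2m}{r},
\]
where $\Lambda>0$, $0<3m<\Lambda^{-1/2}$, and $\rc$ is the largest zero of $\phi^{-2}$. Here $r$ is a time function. We identify its level sets $\Sigma_r$, and the future boundary $\Sigma^+=\{r=\infty\}$, with the cylinder $\RR\times\sph^2$, and all Sobolev spaces are taken on this cylinder. The boundary metric $\frac{\Lambda}{3}\de t^2+\gamma_{\sph^2}$ has gradient $\tilde\nabla$ and Laplacian $\tilde\Delta=\frac{3}{\Lambda}\pa_t^2+\Delta_{\sph^2}$, and we put $\|f\|_{\dot H^1}=\|\tilde\nabla f\|_{L^2}$. The energy is the flux of $\pa_r$ through $\Sigma_r$:\footnote{This is the energy computed in \cite[Section~2.2]{Ber24} and used throughout that paper. In \cite[(1.2)]{Ber24} the tangential term is printed with a different power of $\phi$.}
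\begin{equation}\label{eq:energy}
E[\psi](r)=\frac12\int_{\RR\times\sph^2}\Big(r^2\phi^{-2}(\pa_r\psi)^2+r^2\phi^2(\pa_t\psi)^2+|\nabla_{\sph^2}\psi|^2\Big)\,\de t\,\de\mu_{\sph^2}.
\end{equation}

We give one short argument for both main results of Bernhardt \cite[Theorems~1.1 and~1.4]{Ber24}. The first describes forward solutions near $\Sigma^+$.

\begin{theorem}[Forward asymptotics]\label{thm:forward}
Suppose that a finite-energy solution $\psi$ of \eqref{eq:wave} on $\mc{R}^+$ satisfies, for some $r_0>\rc$,
\begin{equation}\label{eq:hyp}
\sum_{k=0}^2E[\pa_r^k\psi](r_0)<\infty.
\end{equation}
Then the limits
\begin{equation}\label{eq:limits}
\psi_0=\lim_{r\to\infty}\psi,\qquad \psi_2=\lim_{r\to\infty}r^2(\psi-\psi_0),\qquad \psi_3=\lim_{r\to\infty}r^3\Big(\psi-\psi_0-\frac{\psi_2}{r^2}\Big)
\end{equation}
exist in $\dot H^1$. In fact $\psi_2,\psi_3\in H^1$, and
\begin{equation}\label{eq:expansion}
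\psi=\psi_0+\frac{\psi_2}{r^2}+\frac{\psi_3}{r^3}+\prem,\qquad \|\prem(r)\|_{H^1}=o(r^{-3}).
\end{equation}
\end{theorem}

\begin{remark}
The first limit in \eqref{eq:limits} is due to Schlue \cite{Sch15}, and decay rates for $\pa_r\psi$ were obtained in \cite{CNO19,NS22}. Vasy \cite{Vas10} proved expansions and a scattering theorem for smooth solutions on de Sitter-like spaces, where a term $r^{-3}\log r$ may occur. For the Einstein equations in the expanding region, see \cite{FS24,HV24}.
\end{remark}

The second result says that $\psi_0$ and $\psi_3$ can be prescribed.

\begin{theorem}[Scattering from infinity]\label{thm:scattering}
Given $\psi_0\in H^4$ and $\psi_3\in H^2$, set $\psi_2=-\frac{3}{2\Lambda}\tilde\Delta\psi_0$. There is a finite-energy solution $\psi$ of \eqref{eq:wave} on $\mc{R}^+$ satisfying \eqref{eq:expansion}. No other finite-energy solution has $\psi_0$ and $\psi_3$ as its first and third limits in \eqref{eq:limits}, even in the sense of distributions. For all $r\geq r_0>\rc$,
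\begin{gather}
E[\psi](r)\lesssim\|\psi_0\|_{H^4}^2+\|\psi_3\|_{H^2}^2,\label{eq:energybound}\\
\sup_{\Sigma_r}\Big|\psi-\psi_0-\frac{\psi_2}{r^2}-\frac{\psi_3}{r^3}\Big|\lesssim\frac{1}{r^4}\|\psi_0\|_{H^6}+\frac{1}{r^5}\|\psi_3\|_{H^4},\label{eq:pointwise}
\end{gather}
the latter whenever $\psi_0\in H^6$ and $\psi_3\in H^4$. The constants depend only on $\Lambda$, $m$ and $r_0$.
\end{theorem}

Our proof loses no derivatives, and so it yields a sharper statement as well.

\begin{corollary}[Scattering isomorphism]\label{cor:iso}
For $s\geq-1$ and $r_0>\rc$, the map $(\psi_0,\psi_3)\mapsto(\psi,\pa_r\psi)|_{\Sigma_{r_0}}$ defines an isomorphism $H^{s+3}\times H^s\to H^{s+2}\times H^{s+1}$.
\end{corollary}

\subsection{A regular Cauchy problem on $\Sigma^+$}

Let a prime denote the derivative in $\rho=1/r$, and put
\begin{equation}\label{eq:defs}
a=\rho^2\phi^{-2}=\frac{\Lambda}{3}-\rho^2+2m\rho^3,\qquad L=-\frac1a\pa_t^2-\Delta_{\sph^2},\qquad w=\frac{a\psi'}{\rho}.
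\end{equation}
The wave equation becomes $L\psi=w-\rho w'$. When we differentiate this once, every term has a factor $\rho$, because $a'(0)=0$. We cancel this factor and use the undifferentiated equation to eliminate $\psi$. The result is
\begin{equation}\label{eq:regular}
Pw:=w''+\frac1aLw+B(w-\rho w')=0,
\end{equation}
where $B$ is an explicit bounded Fourier multiplier. Nothing in \eqref{eq:regular} is singular at $\rho=0$, and the Cauchy data there are
\begin{equation}\label{eq:data}
w(0)=-\tilde\Delta\psi_0=\frac{2\Lambda}{3}\psi_2,\qquad w'(0)=\Lambda\psi_3.
\end{equation}
Solving \eqref{eq:regular} from $\rho=0$ gives Theorem~\ref{thm:scattering}, as we show in \textbf{Section~\ref{sec:scattering}}. Solving it towards $\rho=0$ gives Theorem~\ref{thm:forward}, in \textbf{Section~\ref{sec:forward}}.

\subsection{Relation to earlier proofs}

The closest work is \cite{Ber24}. Our unknown is $w=-X\psi$, where $X=r\phi^{-2}\pa_r$ is one of Bernhardt's commutators. He derives the commuted equation for $X\psi$, with a source term in $\pa_t^2\psi$, and observes that $X\psi$ and its weighted derivative detect $\psi_2$ and $\psi_3$. His forward theorem then rests on three commuted energy estimates, the redshift estimate of \cite{Sch15}, elliptic estimates for the source terms, and a density argument. His scattering theorem has a separate proof, which uses an approximate solution, another multiplier, and a limit of finite problems. What we add is that the equation for $X\psi$ closes, extends regularly to $\Sigma^+$, and gives back \eqref{eq:wave}. A single unweighted estimate, valid in both time directions, then replaces all of these steps.

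\begin{remark}
The substitution $u\mapsto u'/\rho$ is the classical recursion that raises $k$ by two in the Euler-Poisson-Darboux equation $u''+k\rho^{-1}u'=\Delta u$; see Weinstein \cite{Wei54}. Our equation is a variable-coefficient version of the case $k=-2$. Solving a regular equation from the conformal boundary, and recovering the original equation as a propagated constraint, is also the pattern of Friedrich's conformal method \cite{Fri86}.
\end{remark}

\begin{remark}
Cicortas \cite{Cic23} differentiates the wave equation in time to obtain a scattering isomorphism on $H^{s+n}\times H^s$ for de Sitter space of even spatial dimension $n\geq4$. There the differentiated equation is still singular, and it is estimated separately in low and high frequency regimes. Ringstr\"om \cite{Rin20} develops a general mode-by-mode theory for separable equations on cosmologies with closed slices. We also separate variables, but \eqref{eq:regular} needs no division into regimes.
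\end{remark}

\begin{remark}
Besides its two main theorems, \cite{Ber24} contains extensions of the scattering result to the cosmological horizons and to metrics without symmetry. We do not revisit these. Our proof uses the symmetries of Schwarzschild-de Sitter.
\end{remark}

\section{The wave equation on the compactified expanding region}\label{sec:notation}

The variable $\rho$ ranges over $I=[0,1/\rc)$, where $a$ is smooth and positive. The interior $I^\circ$ corresponds to $\mc{R}^+$. From now on we regard all functions as functions of $\rho$. Estimates are stated on $[0,\rho_0]$, where $\rho_0=1/r_0\in I^\circ$ is arbitrary, and the constants in $\lesssim$ and $\simeq$ depend only on $\Lambda,m,r_0$.

\subsection{Finite-energy solutions}

In the coordinates of the introduction,
\[
r^2\square_g\psi=-\pa_r(r^2\phi^{-2}\pa_r\psi)+r^2\phi^2\pa_t^2\psi+\Delta_{\sph^2}\psi.
\]
Since $\pa_r=-\rho^2\pa_\rho$ and $r^2\phi^{-2}\pa_r\psi=-w/\rho$, this reads
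\begin{equation}\label{eq:box}
r^2\square_g\psi=w-\rho w'-L\psi.
\end{equation}
Likewise, \eqref{eq:energy} gives $E[\psi]\simeq\|\psi'\|_{L^2}^2+\|\tilde\nabla\psi\|_{L^2}^2$.

A \emph{finite-energy solution} is a distributional solution $\psi\in C(I^\circ;L^2_{\mathrm{loc}})$ with $\psi',\tilde\nabla\psi\in C(I^\circ;L^2)$. This is the usual class in which the Cauchy problem is well posed for data of finite energy on one $\Sigma_r$. Nothing is assumed as $\rho\to0$, and $\psi$ itself need not be square integrable.

\subsection{Fourier multipliers}

Write $\hat f(\xi,\ell,j)$, $|j|\leq\ell$, for the Fourier transform in $t$ of the spherical harmonic coefficients of $f$. For $s\in\RR$ we use the standard norms
\[
\|f\|_{H^s}^2=\sum_{\ell,j}\int_\RR\lambda^{2s}|\hat f|^2\,\de\xi,\qquad \lambda^2=1+\xi^2+\ell(\ell+1).
\]
The operator $L$ has symbol $q=\xi^2/a+\ell(\ell+1)$. As $1+q\simeq\lambda^2$, the map $1+L:H^{s+2}\to H^s$ is an isomorphism, uniformly on $[0,\rho_0]$. From $a'=-\rho(2-6m\rho)$ we get
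\begin{equation}\label{eq:b}
q'=\rho\,b\,q,\qquad b=\frac{2-6m\rho}{a}\cdot\frac{\xi^2}{\xi^2+a\,\ell(\ell+1)},
\end{equation}
where the last fraction is read as $1$ if $\ell=0$. This fraction lies in $[0,1]$, and its $\rho$-derivative is bounded by $|a'|/a$. Hence $|b|+|b'|\lesssim1$. The multiplier $B(\rho)$ with symbol $b$ is therefore bounded on every $H^s$ and norm continuous in $\rho$. It satisfies
\begin{equation}\label{eq:Lprime}
L'f=\rho BLf\qquad\text{whenever } f\in L^2\text{ or }\tilde\nabla f\in L^2.
\end{equation}
For $f\in L^2$ this is \eqref{eq:b}. If $\tilde\nabla f\in L^2$, both sides lie in $H^{-1}$, and the first case applied to $\pa_tf$ shows that $\pa_t$ annihilates their difference. Since $\pa_t$ is injective on $H^{-1}$, they agree.

Finally, for an interval $J\subset I$ we set $\mc{W}^s(J)=\bigcap_{k=0}^2C^k(J;H^{s+1-k})$.

\section{Scattering from the future boundary}\label{sec:scattering}

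We first pass between \eqref{eq:wave} and \eqref{eq:regular}, and then solve \eqref{eq:regular}. \textbf{Theorem~\ref{thm:scattering}} is deduced in Sections~\ref{sec:existence} and~\ref{sec:pointwise}.

\subsection{The regular equation}

\begin{lemma}\label{lem:equiv}
\begin{enumerate}
\item[(i)] If $\psi$ is a finite-energy solution, then $w=a\psi'/\rho$ lies in $\mc{W}^{-1}(I^\circ)$ and $Pw=0$.
\item[(ii)] Suppose $w\in\mc{W}^{-1}(I)$ satisfies $Pw=0$ and $w(0)=-\tilde\Delta\psi_0$, where $\psi_0\in L^2$. Then
\begin{equation}\label{eq:integral}
\psi(\rho)=\psi_0+\int_0^\rho\sigma\,\frac{w(\sigma)}{a(\sigma)}\,\de\sigma
\end{equation}
solves \eqref{eq:wave}.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\psi'=\rho w/a$ is continuous in $L^2$, and \eqref{eq:Lprime} applies to $\psi(\rho)$. Thus
\[
(L\psi)'=\rho\Big(BL\psi+\frac1aLw\Big),
\]
and $L\psi$ is $C^1$ in $H^{-2}$. In case (i), $L\psi$ is also continuous in $H^{-1}$, so the equation $\rho w'=w-L\psi$ shows that $w\in\mc{W}^{-1}(I^\circ)$. In both cases, then, $Z=w-\rho w'-L\psi$ is $C^1$ in $H^{-2}$, and
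\[
Z'=-\rho\Big(w''+\frac1aLw+BL\psi\Big)=\rho BZ-\rho Pw.
\]
By \eqref{eq:box}, $Z=r^2\square_g\psi$. In case (i) we have $Z=0$, so $Pw=0$. In case (ii) we have $Z'=\rho BZ$, and $Z(0)=0$ because $L(0)=-\tilde\Delta$. As $B$ is bounded, $Z=0$.
\end{proof}

\subsection{Energy estimate in both time directions}

\begin{proposition}\label{prop:cauchy}
Let $s\in\RR$, $\rho_1\in[0,\rho_0]$ and $(f,h)\in H^{s+1}\times H^s$. The equation $Pw=0$ has a solution $w\in\mc{W}^s(I)$ with $(w,w')(\rho_1)=(f,h)$. It is given by $\hat w=y_0\hat f+y_1\hat h$, where $y_0,y_1$ are functions of $(\rho,\xi,\ell)$ with
\begin{equation}\label{eq:ybounds}
|\pa_\rho^ky_0|\lesssim\lambda^k,\qquad|\pa_\rho^ky_1|\lesssim\lambda^{k-1},\qquad k=0,1,2.
\end{equation}
In particular $\|w\|_{H^{s+1}}+\|w'\|_{H^s}\lesssim\|f\|_{H^{s+1}}+\|h\|_{H^s}$. Any solution in $\mc{W}^{\bar s}(J)$ with the same data, for any $\bar s\in\RR$ and interval $J\ni\rho_1$, equals $w$ on $J$.
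\end{proposition}

\begin{proof}
At fixed frequency, $Pw=0$ is the ordinary differential equation
\begin{equation}\label{eq:ode}
y''+\frac qa\,y+b\,(y-\rho y')=0,
\end{equation}
whose coefficients are real and smooth on $I$. For a real solution $y$, let
\[
e=(y')^2+\Big(1+\frac qa\Big)y^2\simeq(y')^2+\lambda^2y^2.
\]
By \eqref{eq:ode} and \eqref{eq:b},
\[
e'=2(1-b)\,yy'+2\rho b\,(y')^2+\Big(\rho b-\frac{a'}{a}\Big)\frac qa\,y^2.
\]
Hence $|e'|\lesssim e$, and Gr\"onwall's inequality gives $e(\rho)\lesssim e(\rho_1)$ on $[0,\rho_0]$, uniformly in $\xi$ and $\ell$.

Let $y_0$ and $y_1$ be the solutions with data $(1,0)$ and $(0,1)$ at $\rho_1$. They depend continuously on $\xi$. The bound on $e$ gives \eqref{eq:ybounds} for $k=0,1$, and \eqref{eq:ode} gives it for $k=2$. Since $\rho_0$ is arbitrary, dominated convergence shows that $\hat w=y_0\hat f+y_1\hat h$ defines a solution in $\mc{W}^s(I)$.

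For uniqueness, project onto the frequencies $\lambda\leq N$. There $Pw=0$ is a linear ordinary differential equation in a Hilbert space with bounded, continuous coefficients. So the data determine the projection of a solution, for every $N$.
\end{proof}

The expansion at $\Sigma^+$ is now Taylor's formula.

\begin{lemma}\label{lem:taylor}
Let $\psi$ be a finite-energy solution. Then $w$ extends to a solution of $Pw=0$ in $\mc{W}^{-1}(I)$. The limits \eqref{eq:limits} exist as distributions, and \eqref{eq:data} and \eqref{eq:integral} hold. If $w\in\mc{W}^s(I)$ with $s\geq-1$, then $\prem=\psi-\psi_0-\rho^2\psi_2-\rho^3\psi_3$ is $o(\rho^3)$ in $H^s$.
\end{lemma}

\begin{proof}
The extension is provided by Lemma~\ref{lem:equiv}(i) and Proposition~\ref{prop:cauchy}. Let $w\in\mc{W}^s(I)$, which always holds for $s=-1$, and put $v=w/a\in C^1(I;H^s)$. Since $\psi'=\rho v$, formula \eqref{eq:integral} holds with
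\begin{equation}\label{eq:psi0}
\psi_0=\psi(\rho_0)-\int_0^{\rho_0}\sigma v(\sigma)\,\de\sigma.
\end{equation}
Setting $\psi_2=\frac12v(0)$ and $\psi_3=\frac13v'(0)$, we find
\begin{equation}\label{eq:remainder}
\prem(\rho)=\int_0^\rho\sigma\big(v(\sigma)-v(0)-\sigma v'(0)\big)\,\de\sigma=o(\rho^3)\quad\text{in }H^s.
\end{equation}
So $\psi_0,\psi_2,\psi_3$ are the limits \eqref{eq:limits}. Because $a(0)=\Lambda/3$ and $a'(0)=0$, we have $w(0)=\frac{2\Lambda}{3}\psi_2$ and $w'(0)=\Lambda\psi_3$. Letting $\rho\to0$ in $L\psi=w-\rho w'$, in the sense of distributions, gives $w(0)=-\tilde\Delta\psi_0$.
\end{proof}

\subsection{Existence and uniqueness: proof of Theorem~\ref{thm:scattering}}\label{sec:existence}

We allow any $(\psi_0,\psi_3)\in H^{s+3}\times H^s$ with $s\geq-1$. The data of the theorem are covered by $s=1$. Let $w\in\mc{W}^s(I)$ solve $Pw=0$ with
\[
w(0)=-\tilde\Delta\psi_0,\qquad w'(0)=\Lambda\psi_3,
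\]
and define $\psi\in C^1(I;H^{s+1})$ by \eqref{eq:integral}. By Lemma~\ref{lem:equiv}(ii), $\psi$ solves \eqref{eq:wave}. Therefore $(1+L)\psi=\psi+w-\rho w'$ is continuous in $H^s$, so $\psi\in C(I;H^{s+2})$, and Proposition~\ref{prop:cauchy} gives
\begin{equation}\label{eq:backward}
\|\psi(\rho)\|_{H^{s+2}}+\|\psi'(\rho)\|_{H^{s+1}}\lesssim\|\psi_0\|_{H^{s+3}}+\|\psi_3\|_{H^s},\qquad 0\leq\rho\leq\rho_0.
\end{equation}
Thus $\psi$ is a finite-energy solution. By Lemma~\ref{lem:taylor}, its limits are $\psi_0$, $-\frac{3}{2\Lambda}\tilde\Delta\psi_0$ and $\psi_3$, and its remainder is $o(\rho^3)$ in $H^s$. For $s=1$ we obtain \eqref{eq:expansion} and \eqref{eq:energybound}.

If two finite-energy solutions have the same limits $\psi_0$ and $\psi_3$, apply Lemma~\ref{lem:taylor} to their difference. For the difference, \eqref{eq:data} gives $w(0)=w'(0)=0$. Then $w=0$ by Proposition~\ref{prop:cauchy}, and the difference vanishes by \eqref{eq:integral}. This proves all of Theorem~\ref{thm:scattering} except \eqref{eq:pointwise}.

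\subsection{Pointwise decay of the remainder}\label{sec:pointwise}

\begin{proof}[Proof of \eqref{eq:pointwise}]
The solution just constructed has $\hat w=y_0\,q(0)\,\hat\psi_0+\Lambda y_1\hat\psi_3$, with $\rho_1=0$. By \eqref{eq:ybounds},
\[
|y_0|\lesssim1,\qquad|y_0'|\lesssim\lambda,\qquad|y_1'|\lesssim1,\qquad|y_1|\lesssim\rho,
\]
where the last bound follows from the third and $y_1(0)=0$. For $v=w/a$ we have
\[
v''=\frac{w''}{a}-\frac{2a'}{a^2}w'+\Big(\frac1a\Big)''w.
\]
Using \eqref{eq:ode}, $|a'|\lesssim\rho$ and $q\lesssim\lambda^2$, we obtain
\[
|\hat v''|\lesssim\lambda^2|\hat w|+\rho|\hat w'|\lesssim\lambda^4|\hat\psi_0|+\rho\lambda^2|\hat\psi_3|.
\]
Taylor's formula in \eqref{eq:remainder} now gives $|\hat\psi_{\mathrm{rem}}|\lesssim\rho^4\lambda^4|\hat\psi_0|+\rho^5\lambda^2|\hat\psi_3|$, and hence
\[
\|\prem(\rho)\|_{H^2}\lesssim\rho^4\|\psi_0\|_{H^6}+\rho^5\|\psi_3\|_{H^4}.
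\]
The Sobolev embedding $H^2\subset L^\infty$ on the three-dimensional cylinder yields \eqref{eq:pointwise}.
\end{proof}

\section{Asymptotics of forward solutions}\label{sec:forward}

By Lemma~\ref{lem:taylor}, every finite-energy solution already has an expansion with remainder in $H^{-1}$. To improve the norm, we only have to count the derivatives of $w$ on $\Sigma_{r_0}$.

\subsection{Existence of the limits: proof of Theorem~\ref{thm:forward}}

Hypothesis \eqref{eq:hyp} gives $\pa_r\psi,\pa_r^2\psi\in H^1$ and $\pa_r^3\psi\in L^2$ on $\Sigma_{r_0}$. Hence $w,w'\in H^1$ and $w''\in L^2$ at $\rho=\rho_0$. The equation $Pw=0$ then shows that $Lw\in L^2$ there, so
\[
(w,w')(\rho_0)\in H^2\times H^1.
\]
By Proposition~\ref{prop:cauchy}, $w\in\mc{W}^1(I)$, and Lemma~\ref{lem:taylor} gives \eqref{eq:expansion}. Moreover $\psi_2\in H^2$ and $\psi_3\in H^1$ by \eqref{eq:data}, while $\tilde\nabla\psi_0\in L^2$ by \eqref{eq:psi0}. It follows that the three limits \eqref{eq:limits} exist in $\dot H^1$.\qed

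\subsection{The scattering isomorphism: proof of Corollary~\ref{cor:iso}}

The map was constructed in Section~\ref{sec:existence}, and it is bounded by \eqref{eq:backward}. Conversely, let $\psi$ be the finite-energy solution with given Cauchy data in $H^{s+2}\times H^{s+1}$ on $\Sigma_{r_0}$. At $\rho=\rho_0$ we have $w\in H^{s+1}$ and $w'=(w-L\psi)/\rho_0\in H^s$. So $w\in\mc{W}^s(I)$ by Proposition~\ref{prop:cauchy}. Now \eqref{eq:psi0} and \eqref{eq:data} give
\[
\psi_0\in H^{s+1},\qquad\tilde\Delta\psi_0\in H^{s+1},\qquad\psi_3\in H^s,
\]
with norms bounded by those of the Cauchy data. Hence $\psi_0\in H^{s+3}$, with the same bound. By the uniqueness proved in Section~\ref{sec:existence}, and uniqueness for the Cauchy problem, the two maps are inverse to each other.\qed

\end{document}
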